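# The correlation exponent of random substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterating a primitive random substitution produces a stationary sequence of letters. We determine how fast its two-point correlations decay when the lengths of the substituted words are random and aperiodic. The alphabet is any finite set, the law of the length may depend on the letter, and deletions are allowed. Let $m$ be the Perron eigenvalue of the mean matrix and $\rho$ the largest modulus of its other eigenvalues. Up to a polynomially smaller error, the covariance at distance $n$ is a discretely scale invariant function with exponent $\beta=2-2\log\rho/\log m$.

This leading term never vanishes identically when $\rho^2>m$. For smaller $\rho>0$ it can vanish, but an arbitrarily small perturbation of the substitution restores it.

We give two applications. The first settles the conjecture of Salgado-García and Ugalde on Li's expansion-modification system. Their exponent is correct for every mutation probability $p\notin\{1/2,2/3\}$, although the correlations change sign infinitely often when $1/2<p<2/3$. At the two exceptional values we find the exact decay rate on the scale $\exp(-c\log^2n)$. The second application is a polynomial mixing rate for all local observables of substitutions without deletions.

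## 1. Introduction

Repeated local rewriting is one of the simplest mechanisms that create long-range order in a sequence. A well-known example is the *expansion-modification system* of Li [13, 14], in which every bit of a word is flipped with probability $p$ and duplicated otherwise. It was introduced as a source of $1/f$ spectra and then used as a model for correlations in DNA. It belongs to the class of *random substitutions* [6, 19], in which each letter is replaced by an independent random word.

The rigorous study of Li's model is due to Salgado-García and Ugalde [23]. They proved that its correlation function is of order $n^{-\beta_p}$, with an explicit $\beta_p$, when $p$ is below a threshold $p^*<1/2$ defined by positivity of the correlations. They conjectured that the scaling law and the formula for $\beta_p$ hold on the whole interval $(0,1)$, apart from $p=1/2$ and $p=2/3$, where their computations indicated decay faster than any power.

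Less is known for general rules. The stationary measure of a primitive random substitution is ergodic [7]. For the substitution-invariant one-sided measure, a polynomial upper bound on correlations is proved in [16] for images of constant length, where it is noted that the proof adapts to images of length at least two. For a family of binary models in continuous time, an exponent was derived in [17], exactly for single-site duplications and mutations and by a continuum approximation otherwise. Lin and Tegmark [15] obtained a power law for the mutual information in grammars whose words have constant length. They asked how generic this behavior is, and in particular what happens when the length is not constant.

We treat all primitive random substitutions whose lengths have exponential moments and satisfy two nondegeneracy conditions. Our main result, Theorem 4.1, states that the covariance of two letters at distance $n$ is
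$$\Psi(n)+O(n^{-\beta-\delta}),\qquad \beta=2-2\,\frac{\log\rho}{\log m},$$
where $\delta>0$ and $\Psi$ is real analytic and exactly self-similar under dilation by $m$. When the second eigenvalue is simple and dominates the others, $\Psi(n)$ is $n^{-\beta}$ times a periodic function of $\log_m n$. Theorems 4.2 and 4.3 show that $\Psi\not\equiv0$ above the Kesten–Stigum bound $\rho^2=m$ [10], for the grammars of [15] with random lengths and conditionally independent letters, and for a dense set of substitutions. In all these cases the mutual information has exponent $2\beta$.

The difficulty is that the distance between two letters is only loosely related to their distance in the derivation tree, and the covariance is a small difference of terms of order one. We view the sequence as one generation of a multitype branching population. As in [12, 20], generations are labeled from left to right so that lines of descent do not cross, and pairs of individuals are described by their coalescence time. Sorting pairs by this time gives a linear functional equation along the offspring generating function.

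In one variable, such equations are handled by the singularity analysis of Odlyzko [18]; see also [5, 8, 24]. Here there is one variable per letter, and the Perron eigenvalue hides the term we want. We remove it by projecting along the vector $\mathbf 1-s$. This vector is the analogue of the invariant section found in [21] for the spectral cocycle [3] of a deterministic substitution. The projected equation becomes holomorphic after blowing up the fixed point $\mathbf 1$, and can then be renormalized.

The last section contains the two applications. In Theorem 5.1 we show that, for Li's model, the leading term survives at every $p\notin\{1/2,2/3\}$. The argument uses the Julia set of a quadratic polynomial, in the manner of Randé's natural boundary theorem for Mahler functions [2, 22]. Theorem 5.2 extends the upper bound from letters to blocks.

## 2. The doubly infinite word and its two-point function

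### 2.1. The model

Let $\mathcal A$ be a finite alphabet. For each $a\in\mathcal A$, let $\mu_a$ be a probability measure on finite words, the empty word included. The substitution $\vartheta$ replaces the letters of a word independently, using $\mu_a$ for the letter $a$, and $\vartheta^k$ denotes $k$ independent iterations. For $g,s\in\mathbb C^{\mathcal A}$ and a word $w$ of length $|w|$, we write
$$g(w):=\sum_i g(w_i),\qquad s^w:=\prod_i s_{w_i}.$$
The *mean matrix* $M$ is given by $(Mg)(a):=\mathbb E\,g(\vartheta(a))$. Our first assumption is the following.

**(H1)** $M$ is primitive, its Perron eigenvalue $m$ is larger than $1$, and each $|\vartheta(a)|$ has a finite exponential moment.

Let $\pi$ and $u$ be the left and right Perron vectors, with $\pi\mathbf 1=\pi u=1$. We also assume:

**(H2)** For some $a$, the variable $u(\vartheta(a))$ is not a.s. constant.

**(H3)** The differences between two possible values of the same $|\vartheta^k(a)|$, taken over all $k$ and $a$, have greatest common divisor $1$.

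Both conditions hold if some letter has two possible images that differ by the insertion of one letter. Some randomness of lengths is needed: the Thue–Morse substitution has second eigenvalue $0$, and its correlations do not tend to zero.

The space $V:=\{g:\pi g=0\}$ is invariant under $M$. Let $\rho<m$ be the spectral radius of $M$ on $V$, and set
$$\beta:=2-2\log_m\rho\in(0,\infty].$$

We construct the stationary word from the ancestors of one individual, labeled $0$, as in [1]. Its type $\mathfrak a_0$ has law $\pi$. Given that its ancestor in generation $-k$ has type $\mathfrak a_k=b$, we choose the type $\mathfrak a_{k+1}=a$ of the mother, the mother's image $w$, and the rank $i$ of the ancestor in $w$, with probability
$$\frac{\pi_a\,\mu_a(w)}{m\,\pi_b}\,\mathbf 1_{\{w_i=b\}}.$$
The other letters of $w$ are then substituted $k$ times, independently. Let $\mathbf W_k$ be the word formed in generation $0$ by the descendants of the ancestor in generation $-k$.

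The ratios above telescope. Hence, for every typed planar tree $\mathfrak t$ of height $k$ with root type $a$, and every vertex $j$ of its last generation,
$$\mathbb P(\text{the ancestor in generation $-k$ has descending tree }\mathfrak t,\text{ with individual $0$ at }j)=m^{-k}\pi_a\,\mathbb P_a(\mathfrak t),\tag{2.1}$$
where $\mathbb P_a$ is the law of the derivation tree of $\vartheta^k(a)$.

Label the individuals of generation $0$ by consecutive integers from left to right. The *coalescence time* $C_n$ is the least $k$ such that $\mathbf W_k$ contains individual $n$. By (2.1),
$$\mathbb P(C_n>k)\le |n|\,m^{-k}.\tag{2.2}$$
So the words $\mathbf W_k$ increase to a doubly infinite word $X=(X_n)_{n\in\mathbb Z}$. By (2.1) again, the probability of seeing a word $v$ at any given place in $X$ is the limit of $m^{-k}\sum_a\pi_a\mathbb E[\text{number of occurrences of $v$ in }\vartheta^k(a)]$. Thus $X$ is stationary. Its law is the *frequency measure* of [7, 19]. Our object of study is the bilinear form
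$$\Gamma_n(g,h):=\mathbb E[g(X_0)h(X_n)],\qquad g,h\in V.$$

### 2.2. Decomposition by coalescence time

Let $\mathbb D$ be the open unit disc. For $s\in\mathbb D^{\mathcal A}$ and $g,h\in\mathbb C^{\mathcal A}$, define
$$K(s)(g,h):=\sum_{n\ge1}\mathbb E\big[g(X_0)\,s^{X_1\cdots X_{n-1}}\,h(X_n)\big].$$
With $w=\vartheta(a)$ in each expectation below, set $F_a(s):=\mathbb E\,s^w$ and
$$(S(s)g)(a):=\mathbb E\sum_i g(w_i)\,s^{w_{i+1}\cdots w_{|w|}},\qquad (P(s)h)(a):=\mathbb E\sum_j s^{w_1\cdots w_{j-1}}\,h(w_j),$$
$$B(s)(g,h):=\frac1m\sum_a\pi_a\,\mathbb E\sum_{i<j}g(w_i)\,s^{w_{i+1}\cdots w_{j-1}}\,h(w_j).$$
These four functions are holomorphic near the closed polydisc, and $S(\mathbf 1)=P(\mathbf 1)=M$. The map $F$ preserves both the open and the closed polydisc. We write $F^k$ for its iterates, and $S_k(s),P_k(s)$ for the analogues of $S(s),P(s)$ with $\vartheta^k$ in place of $\vartheta$.

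**Proposition 2.1.** *For $s\in\mathbb D^{\mathcal A}$,*
$$K(s)(g,h)=\sum_{k\ge0}m^{-k}B(F^k(s))\big(S_k(s)g,\,P_k(s)h\big),\tag{2.3}$$
*and consequently*
$$K(s)(g,h)=B(s)(g,h)+m^{-1}K(F(s))\big(S(s)g,\,P(s)h\big).\tag{2.4}$$
*Moreover, $z\mapsto K(z\mathbf 1)$ extends holomorphically across every point of the unit circle other than $1$.*

*Proof.* On $\{C_n=k+1\}$, individuals $0$ and $n$ descend from two daughters, of ranks $i<j$, of the ancestor in generation $-k-1$. The letters between them are a suffix of the descendants of daughter $i$, all the descendants of the intermediate daughters, and a prefix of the descendants of daughter $j$. Under $\mathbb P_a$ these families are independent given the types of the daughters. Summing (2.1) over both positions gives the $k$th term of (2.3).

The branching property gives $P_{k+1}(s)=P_k(F(s))P(s)$, and likewise for $S$. This yields (2.4).

Let $|z|=1$ and $z\ne1$. By (H3), $|F^k_b(z\mathbf 1)|<1$ for some $k$ and $b$. If $M^j$ has positive entries, then $F^{k+j}(z\mathbf 1)\in\mathbb D^{\mathcal A}$. Iterating (2.4) $k+j$ times gives the extension near $z$. ∎

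We now remove the contribution of the Perron eigenvalue. Write
$$s=\mathbf 1-xy,\qquad x:=\pi(\mathbf 1-s),\qquad \pi y=1.$$
Note that $x\neq0$ on $\mathbb D^{\mathcal A}$. Call a function of $s$ *regular* if, in the coordinates $(x,y)$, it extends holomorphically to a neighborhood of $\{x=0\}$. Since $\mathbf 1-F(s)=xMy+O(x^2)$, the coordinates $(x',y')=T(x,y)$ of $F(s)$ are
$$x'=mx+x^2T_1(x,y),\qquad y'-u=m^{-1}M(y-u)+x\,T_2(x,y),\tag{2.5}$$
with $T_1,T_2$ regular. Let $\Pi_sg:=g-(\pi g)y$. This is the projection onto $V$ along $\mathbf 1-s$.

**Proposition 2.2.** *As a bilinear form on $V$, $K$ satisfies*
$$K(s)=D(s)+A(s)K(F(s)),\tag{2.6}$$
*where*
$$D(s)(g,h):=B(s)(g,h)+\frac{(\pi S(s)g)(\pi P(s)h)}{m\,x'},$$
$$(A(s)\Gamma)(g,h):=m^{-1}\,\Gamma\big(\Pi_{F(s)}S(s)g,\ \Pi_{F(s)}P(s)h\big).$$
*The functions $D$ and $A$ are regular. On $\{x=0\}$, $A$ equals the constant operator $(L\Gamma)(g,h):=m^{-1}\Gamma(Mg,Mh)$.*

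*Proof.* The series $\sum_{n\ge1}s^{X_1\cdots X_{n-1}}(1-s_{X_n})$ telescopes to $1$, so $K(s)(g,\mathbf 1-s)=\pi g$. By stationarity, the same computation towards the left gives $K(s)(\mathbf 1-s,h)=\pi h$. Hence, for all $g,h\in\mathbb C^{\mathcal A}$,
$$K(s)(g,h)=K(s)(\Pi_sg,\Pi_sh)+\frac{(\pi g)(\pi h)}{x}.$$
Applying this identity at $F(s)$ in (2.4) gives (2.6).

For $g\in V$ we have $\pi Mg=0$. So $\pi S(s)g$ and $\pi P(s)g$ are $x$ times regular functions. The remaining claims follow from (2.5). ∎

## 3. From the functional equation to the coefficients

In this section the alphabet may consist of a single letter. The symbols $C$ and $c$ denote positive constants that may change from line to line.

### 3.1. Orbits near the fixed point

Define
$$\omega_k(t)=(x_k(t),y_k(t)):=T^k(m^{-k}t,\mathbf 1).$$
These are the coordinates of $\phi_k(t):=F^k((1-m^{-k}t)\mathbf 1)$.

We use the classical $L^2$ theorem for multitype branching processes ([9], Chapter II, Section 9). Under (H1), the martingale $m^{-k}u(\vartheta^k(a))$ converges in $L^2$ to a variable $W_a$, and $m^{-k}|\vartheta^k(a)|$ has the same limit. For $\operatorname{Re}t\ge0$, put $\phi(t):=(\mathbb Ee^{-tW_a})_{a\in\mathcal A}$. Then $F(\phi(t))=\phi(mt)$.

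**Proposition 3.1.** *There are $\varepsilon,\eta>0$ and $\kappa\in(1/m,1)$ with the following properties.*

(i) *On $|t|<\varepsilon$, the $\omega_k$ are holomorphic and uniformly bounded, $|x_k(t)|\le2|t|$, and $\|\omega_{k+1}(t)-\omega_k(t)\|\le C\kappa^k$. The limit of $\phi_k$ is a holomorphic extension of $\phi$.*

(ii) *For all large $k$, $\phi_k$ maps*
$$\Sigma:=\{\varepsilon/(4m)\le|t|\le\varepsilon/2,\ |\arg t|\le\pi/2+2\eta\}$$
*into one fixed compact subset of $\mathbb D^{\mathcal A}$.*

*Proof.* Choose a norm on $V$ for which $\|M/m\|\le\kappa_0<1$, and let $R:=\|\mathbf 1-u\|+1$. On the set where $x$ is small and $\|y-u\|\le R$, the functions $T_1,T_2$ and their first derivatives are bounded by some $C_0$.

Consider the holomorphic curves $\omega=(x,y)$ on $|t|<\varepsilon$ such that
$$|x(t)-t|\le \frac{4C_0}{m-1}\,|t|^2,\qquad \|y(t)-u\|\le R.$$
By (2.5), for small $\varepsilon$ this class is preserved by the map $\omega\mapsto T(\omega(\cdot/m))$. This map sends $\omega_k$ to $\omega_{k+1}$, and the class contains $\omega_0$.

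For two curves in the class, let $d_1:=\sup|x-\tilde x|/|t|^2$ and $d_2:=\sup\|y-\tilde y\|$. Their images satisfy
$$d_1'\le(m^{-1}+C\varepsilon)d_1+Cd_2,\qquad d_2'\le C\varepsilon^2d_1+(\kappa_0+C\varepsilon)d_2.$$
So the map is a contraction for the distance $\varepsilon d_1+d_2$ when $\varepsilon$ is small. For real $t>0$, $\phi_k(t)\to\phi(t)$ by the $L^2$ theorem. This proves (i).

Since $\mathbb E[W_a\mid\vartheta(a)]=u(\vartheta(a))/m$, some $W_a$ is nonconstant by (H2). By primitivity, all of them are. A nonconstant nonnegative variable with finite variance satisfies $|\mathbb Ee^{-tW}|<1$ for all small $t\neq0$ with $\operatorname{Re}t\ge0$. After decreasing $\varepsilon$, (ii) follows by compactness and uniform convergence. ∎

### 3.2. A transfer theorem

Let $\mathcal E$ be a finite-dimensional complex vector space. Consider holomorphic functions $K,D:\mathbb D^{\mathcal A}\to\mathcal E$ and $A:\mathbb D^{\mathcal A}\to\operatorname{End}(\mathcal E)$ satisfying (2.6). Assume that $D$ and $A$ are regular, and that $A$ equals a constant operator $L$ on $\{x=0\}$. Assume also that
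$$G(z):=K(z\mathbf 1)=\sum_{n\ge1}G_nz^{n-1}$$
extends holomorphically across every point of the unit circle other than $1$.

Let $r$ be the spectral radius of $L$, and let $J$ be the spectral projection associated with the eigenvalues of modulus $r$. Negative powers of $L$ always act on $J\mathcal E$.

**Theorem 3.2.** *If $r=0$, then $G_n$ decays faster than any power of $n$. If $r>0$, put $\beta_L:=1-\log_mr$. There are $\delta>0$ and a real-analytic function $\Psi:(0,\infty)\to J\mathcal E$ such that*
$$\Psi(m\xi)=m^{-1}L\,\Psi(\xi),\qquad G_n=\Psi(n)+O(n^{-\beta_L-\delta}).$$

**Remark 1.** The scaling relation gives $\|\Psi(n)\|\le Cn^{-\beta_L}(\log n)^C$ for $n\ge2$. If $\Psi\not\equiv0$, then $\|G_n\|=n^{-\beta_L+o(1)}$ along a set of integers of natural density one. Indeed, $\Psi$ has finitely many zeros in $[1,m]$, each of finite order. Write $n=m^k\xi$ with $\xi\in[1,m)$, and discard those $n$ for which $\xi$ is within $1/k$ of a zero. The discarded set has density zero, and on its complement $\|\Psi(n)\|\ge ck^{-C}m^{-k\beta_L}$.

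*Proof of Theorem 3.2.* We first continue $G$ to a sector at $1$. Set $\gamma(t):=G(1-t)$ and
$$A_k(t):=A(\omega_0(m^{-k}t))\,A(\omega_1(m^{1-k}t))\cdots A(\omega_{k-1}(m^{-1}t)),$$
$$U_k(t):=A_k(t)D(\omega_k(t)),\qquad R_k(t):=A_k(t)K(\phi_k(t)).$$
If $|1-t|<1$ and $m^k|t|<\varepsilon$, iteration of (2.6) gives
$$\gamma(t)=\sum_{j<k}U_j(m^jt)+R_k(m^kt).\tag{3.1}$$
For large $k$, the right-hand side is holomorphic in the interior of $m^{-k}\Sigma$. Consecutive sets of this form overlap in connected sets that meet the positive axis. Hence $\gamma$ extends to all small $t\ne0$ with $|\arg t|<\pi/2+2\eta$. It follows that $G$ is holomorphic in a domain
$$\{|z|<1+2c,\ z\ne1,\ |\arg(1-z)|<\pi/2+\eta\}.\tag{3.2}$$

Next we compare consecutive scales. Let $r_1>r$, and choose a norm with $\|L\|\le r_1$. The factor of index $i$ in $A_k$ is $L+O(m^{i-k})$. So any product of $j$ distinct factors has norm at most $Cr_1^j$.

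If $r=0$, then $r_1$ is arbitrarily small. By (3.1) and Cauchy's estimates, every derivative of $G$ is then bounded on $\mathbb D$, which proves the first claim. From now on, $r>0$.

Both $A_{k+1}$ and $LA_k$ are products of $k+1$ factors. By Proposition 3.1(i), their factors of index $i$ differ by $O(\min(\kappa^i,m^{i-k}))=O(\kappa^{k/2})$. Take $r_1$ so close to $r$ that $r_2:=r_1\kappa^{1/3}<r$. Replacing the factors one at a time, we obtain
$$\|A_{k+1}-LA_k\|+\|U_{k+1}-LU_k\|\le Cr_2^k\qquad\text{on }|t|<\varepsilon.\tag{3.3}$$
For large $k$, the same bound holds for $R_{k+1}-LR_k$ on $\Sigma$. By (3.1),
$$\gamma(t/m)-L\gamma(t)=U_0(t/m)+\sum_{j<k}(U_{j+1}-LU_j)(m^jt)+(R_{k+1}-LR_k)(m^kt).$$

Fix $N$ with $m^Nr_2>1$, and put
$$\Delta(t):=G^{(N)}(1-t),\qquad \mathcal L:=m^NL,\qquad \sigma:=N+\log_mr,\qquad \sigma_2:=N+\log_mr_2<\sigma.$$
For small $t$ with $|\arg t|\le\pi/2+\eta$, choose $k$ such that $\varepsilon/(3m)<m^k|t|\le\varepsilon/3$. Differentiate the last identity $N$ times and apply Cauchy's estimates. This gives
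$$\Delta(t/m)-\mathcal L\Delta(t)=O\Big(\sum_{j\le k}(m^Nr_2)^j\Big)=O(|t|^{-\sigma_2}).\tag{3.4}$$

On $(I-J)\mathcal E$, the spectral radius of $\mathcal L$ is less than $m^\sigma$. Iterating (3.4) therefore gives $(I-J)\Delta(t)=O(|t|^{-\sigma+\delta})$ for some $\delta\in(0,1)$.

On $J\mathcal E$ we have $\|\mathcal L^{-j}\|\le Cj^Cm^{-j\sigma}$. By (3.4), the limit
$$\Theta(t):=\lim_{j\to\infty}\mathcal L^{-j}J\Delta(m^{-j}t)$$
exists locally uniformly in the whole sector $|\arg t|<\pi/2+\eta$. After decreasing $\delta$ if necessary,
$$\Theta(t/m)=\mathcal L\,\Theta(t),\qquad \Delta(t)=\Theta(t)+O(|t|^{-\sigma+\delta})\quad(t\to0).\tag{3.5}$$
The first relation implies $\|\Theta(t)\|\le C|t|^{-\sigma}(2+|\log|t||)^C$.

Finally, we extract the coefficients as in [5]. Let $\mathcal H$ be the contour, oriented upwards, formed by the rays $\arg t=\pm(\pi/2+\eta/2)$, $|t|\ge1$, and the arc of $|t|=1$ that joins them through $1$. In Cauchy's formula
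$$(n-1)\cdots(n-N)\,G_n=\frac1{2\pi i}\oint G^{(N)}(z)\,z^{N-n}\,dz,$$
use the part of $1-\mathcal H/n$ inside $|z|\le1+c$, closed by an arc of the circle $|z|=1+c$. This contour lies in (3.2).

The outer arc contributes an exponentially small term. On the rest of the contour, if $c$ is small enough,
$$(1-t/n)^{N-n}=e^t+O(n^{-1}e^{-c'|t|})$$
for some $c'>0$. Using (3.5), we get $G_n=\Psi(n)+O(n^{\sigma-N-1-\delta})$, where
$$\Psi(\xi):=\frac{\xi^{-N-1}}{2\pi i}\int_{\mathcal H}\Theta(t/\xi)\,e^t\,dt.$$
This function is holomorphic for $|\arg\xi|<\eta/2$, and its scaling relation follows from (3.5). Since $\sigma-N-1=-\beta_L$, the proof is complete. ∎

**Remark 2.** We will need an elementary converse. If $G_n=O(n^{-1-\nu})$ with $\nu\notin\mathbb Z$, then
$$\gamma(t)=Q(t)+O(t^\nu)\qquad(t\downarrow0),\tag{3.6}$$
where $Q$ is a polynomial of degree less than $\nu$, and $Q=0$ if $\nu<0$. To see this, let $N:=\max(\lceil\nu\rceil,0)$. Summing the series gives $G^{(N)}(1-t)=O(t^{\nu-N})$, and we integrate $N$ times.

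## 4. Decay of correlations

### 4.1. The asymptotic law

We return to the stationary word, under (H1)–(H3).

**Theorem 4.1.** *If $\rho=0$, then $\Gamma_n$ decays faster than any power of $n$. If $\rho>0$, there are $\delta>0$ and a real-analytic function $\Psi$ on $(0,\infty)$, with values in the bilinear forms on $V$, such that*
$$\Gamma_n=\Psi(n)+O(n^{-\beta-\delta}),\qquad \Psi(m\xi)(g,h)=m^{-2}\,\Psi(\xi)(Mg,Mh).$$
*In particular, $\|\Gamma_n\|\le n^{-\beta+o(1)}$. If $\Psi\not\equiv0$, equality holds along a set of density one.*

*Suppose that $M$ has only one eigenvalue of modulus $\rho$, and that it is simple, with left eigenvector $\ell$. Then, for a real-analytic function $\Phi$ of period $1$,*
$$\Gamma_n(g,h)=n^{-\beta}\,\Phi(\log_mn)\,(\ell g)(\ell h)+O(n^{-\beta-\delta}).$$

*Proof.* By Propositions 2.1 and 2.2, Theorem 3.2 applies with $G_n=\Gamma_n$. The eigenvalues of $L$ are the numbers $\lambda\lambda'/m$, where $\lambda,\lambda'$ are eigenvalues of $M$ on $V$. Thus $r=\rho^2/m$ and $\beta_L=\beta$. The bounds on $\|\Gamma_n\|$ come from Remark 1. Under the last hypothesis, the eigenvalue is real, $J\mathcal E$ is spanned by $\ell\otimes\ell$, and $L$ acts on it as multiplication by $\rho^2/m$. ∎

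**Remark 3.** Since $\Gamma_n\to0$, the mutual information of $X_0$ and $X_n$ is equivalent to
$$\frac12\sum_{a,b}\frac{\Gamma_n(\mathbf 1_a-\pi_a\mathbf 1,\ \mathbf 1_b-\pi_b\mathbf 1)^2}{\pi_a\pi_b}.$$
It is therefore comparable to $\|\Gamma_n\|^2$, and has exponent $2\beta$ whenever $\Psi\not\equiv0$.

### 4.2. Sharpness of the exponent

**Theorem 4.2.** *Assume $\rho>0$. Then $\Psi\not\equiv0$ in each of the following cases.*

(i) $\rho^2>m$.

(ii) *The law of $|\vartheta(a)|$ does not depend on $a$ and, given this length, the letters of $\vartheta(a)$ are i.i.d. with a law depending only on $a$. In this case $\|\Gamma_n\|\ge cn^{-\beta}$ for every $n\ge1$.*

*Proof.* Take $v\in V\setminus\{0\}$ with $Mv=\lambda v$ and $|\lambda|=\rho$.

In case (i) we have $\beta<1$. Suppose that $\Psi\equiv0$. By Theorem 4.1, there is $\nu\in(1,2-\beta)$ such that $\mathbb E|v(X_1\cdots X_n)|^2\le Cn^\nu$. Decompose an interval into dyadic blocks, at most one of each length. Since $\nu>1$, stationarity gives
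$$\Big\|\max_{n\le2^k}|v(X_1\cdots X_n)|\Big\|_2\le C\sum_{i\le k}(2^{k-i}2^{i\nu})^{1/2}\le C2^{k\nu/2}.$$
The same bound holds to the left of $0$. Hence, for $\nu<\nu'<2-\beta$,
$$\Xi:=\sup_{i,j\ge0}\frac{|v(X_{-i}\cdots X_j)|}{(i+j+1)^{\nu'/2}}\in L^2.$$

Choose $a$ with $v(a)\ne0$. By (2.1) and Jensen's inequality,
$$\mathbb E\Big[\frac{v(\mathbf W_k)}{|\mathbf W_k|};\ \mathfrak a_k=a\Big]=\pi_av(a)\Big(\frac\lambda m\Big)^k,$$
$$\mathbb E|\mathbf W_k|^{\nu'-2}=m^{-k}\sum_b\pi_b\,\mathbb E|\vartheta^k(b)|^{\nu'-1}\le m^{k(\nu'-2)}.$$
The Cauchy–Schwarz inequality gives $(\rho/m)^k\le C\|\Xi\|_2\,m^{k(\nu'-2)/2}$. So $\rho\le m^{\nu'/2}<m^{1-\beta/2}=\rho$, a contradiction.

In case (ii), condition on the shape of the tree in (2.1). The types then form a Markov chain along the tree, with kernel $M/m$ and stationary law $\pi$. Hence
$$\Gamma_n(\bar v,v)=\pi(|v|^2)\;\mathbb E\big[(\rho/m)^{2C_n}\big].$$
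By (2.2), $C_n\le\lceil\log_m(2n)\rceil$ with probability at least $1/2$. The lower bound follows. ∎

**Remark 4.** The threshold in (i) cannot be lowered. Take $\mathcal A=\{-1,1\}$, $0<\theta<1$, and
$$\mu_a(w)=2^{-|w|-1}\Big(1+\theta\,a\operatorname{sgn}\sum_iw_i\Big)\qquad\text{for }|w|\in\{k,k+1\}.$$
Given the lengths, a uniform word is mapped to a uniform word. By (2.1), $X$ is then i.i.d., so $\Psi\equiv0$. Here $m=k+1/2$ and $\rho$ is of order $\theta\sqrt k$, so every $\beta>1$ occurs in this way.

The next result shows that such cancellations are unstable.

**Theorem 4.3.** *Assume that $\rho>0$ and that, for some letter $e$, $\mu_e$ charges every word. There is a finitely supported signed measure $\varsigma$ on words with the following properties. For all small real $\theta$, replacing $\mu_e$ by $\mu_e+\theta\varsigma$ gives a substitution satisfying* (H1)–(H3) *with the same matrix $M$. Its function $\Psi$ vanishes identically for at most one value of $\theta$.*

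Any law with an exponential moment can be approximated by such laws of full support. So the substitutions with $\Psi\not\equiv0$ are dense among those with $\rho>0$.

*Proof.* We write signed measures as linear combinations of words. Consider first
$$\varsigma=(ab-ba)\,w\,(a'b'-b'a'),$$
where $a,b,a',b'$ are letters and $w$ is a word.

In the sums defining $F,S,P,B$, a term cancels unless it marks a letter in each of the two outer pairs. So $F,S,P$ are unchanged, and hence so are $M$, $A$ and the validity of (H1)–(H3). The form $B(s)(g,h)$ changes by $-\theta\pi_em^{-1}x^2s^w$ times
$$\big(g(a)y_b-g(b)y_a\big)\big(h(a')y_{b'}-h(b')y_{a'}\big).$$
Observe that $\sum_b\pi_b\big(g(a)y_b-g(b)y_a\big)=(\Pi_sg)(a)$.

Fix an integer $N\ge2$ with $m^Nr>1$, where $r=\rho^2/m$, and a real form $\Gamma_*$ on $V$ with $J\Gamma_*\ne0$. By taking linear combinations, for any real polynomial $Q$ we can find $\varsigma$ that changes $B$ by $\theta B_Q$, where
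$$B_Q(s)(g,h):=x^NQ(x)\,\Gamma_*(\Pi_sg,\Pi_sh).$$
Then $K$ changes by $\theta K_Q$, where $K_Q$ is the series (2.3) with $B_Q$ in place of $B$. On $V$, the form $K_Q$ solves (2.6) with $D=x^NQ(x)\Gamma_*$.

Suppose that the theorem is false. Then, for every $Q$, two values of $\theta$ give $\Psi\equiv0$. So the coefficients of $K_Q(z\mathbf 1)$ are $O(n^{-1-\nu})$ for some noninteger $\nu\in(\beta-1,\beta)$.

By (3.3), the limit $A_\infty:=\lim_kL^{-k}JA_k$ exists uniformly on $|t|<\varepsilon$, and $A_\infty(0)=J$. For $0<t<\varepsilon$, formula (3.1) and dominated convergence give
$$Z_Q(t):=\lim_{k\to\infty}L^{-k}JK_Q\big((1-m^{-k}t)\mathbf 1\big)$$
$$=\sum_{j\ge1}L^{-j}A_\infty(m^{-j}t)\,B_Q(\phi(m^{-j}t))+A_\infty(t)\,K_Q(\phi(t)),\tag{4.1}$$
where all forms are restricted to $V$. The domination comes from $m^Nr>1$. On the other hand, $m^{-\nu}<r$, so (3.6) shows that $Z_Q$ is a polynomial in $t$ of degree less than $\beta$.

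For $s\in[0,1)^{\mathcal A}$, the sup norms of $S_k(s)$ and $P_k(s)$ are at most $(1-\|s\|_\infty)^{-1}$. Also, $x\Pi_s$ is bounded on $[0,1)^{\mathcal A}$. So, for fixed $t$, the right-hand side of (4.1) is defined for every $Q\in C[0,1]$ and is continuous in $Q$. By the Weierstrass theorem, it is a polynomial in $t$ for every continuous $Q$.

The function $x(t):=\pi(\mathbf 1-\phi(t))$ is strictly increasing on $(0,\infty)$. Choose $t_1\in(0,\varepsilon)$ with $A_\infty(t_1)\Gamma_*\ne0$. Choose $Q$ such that $Q(x(t_1))=1$ and $Q(x(t))=0$ unless $m^{-1/4}<t/t_1<m^{1/4}$.

Since $F^k(\phi(t))=\phi(m^kt)$, only the values $Q(x(m^jt))$, $j\in\mathbb Z$, enter (4.1). Thus $Z_Q$ vanishes near $m^{-1/2}t_1$, while
$$Z_Q(t_1)=x(t_1)^NA_\infty(t_1)\Gamma_*\ne0.$$
This is impossible for a polynomial. ∎

## 5. Two applications

### 5.1. The expansion-modification system

Let $\mathcal A=\{0,1\}$, $0<p<1$ and $q:=1-p$. The letter $a$ is replaced by $1-a$ with probability $p$ and by $aa$ with probability $q$. Conditions (H1)–(H3) hold, with $m=2-p$ and $\rho=|2-3p|$.

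The substitution also acts on one-sided sequences, where it has a unique invariant probability measure ([23], Theorem 1). Let $C_p(n)$ be the covariance of the letters at positions $0$ and $n$ under this measure. The exponent conjectured in [23], written with absolute values, is
$$\beta_p:=1-\frac{\log|(1-2p)(2-3p)|}{\log(2-p)}.$$

**Theorem 5.1.**

(i) *If $p\notin\{1/2,2/3\}$, there are $\delta>0$ and a real-analytic function $\Phi_p\not\equiv0$ such that*
$$C_p(n)=n^{-\beta_p}\,\Phi_p(\log_mn)+O(n^{-\beta_p-\delta}).$$
*We have $\Phi_p(\xi+1)=-\Phi_p(\xi)$ if $1/2<p<2/3$, and $\Phi_p(\xi+1)=\Phi_p(\xi)$ otherwise.*

(ii) *If $p\in\{1/2,2/3\}$, then*
$$\limsup_{n\to\infty}\frac{\log|C_p(n)|}{(\log n)^2}=-\frac1{2\log(2-p)}.$$

(iii) *For the stationary word $X$, we have $\Psi\not\equiv0$ for every $p\ne2/3$. For $p=2/3$,*
$$\limsup_{n\to\infty}\frac{\log|\operatorname{Cov}(X_0,X_n)|}{(\log n)^2}=-\frac1{\log(4/3)}.$$

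**Remark 5.** In case (i), $0<\limsup n^{\beta_p}|C_p(n)|<\infty$, and $|C_p(n)|=n^{-\beta_p+o(1)}$ along a set of density one. So the conjectured exponent is correct. The two-sided bound $|C_p(n)|\asymp n^{-\beta_p}$ holds if and only if $\Phi_p$ has no zero. It therefore fails throughout $(1/2,2/3)$. We do not determine for which other values of $p$ the function $\Phi_p$ has a zero.

*Proof of Theorem 5.1.* Let $c_n$ be either $4C_p(n)$ or $4\operatorname{Cov}(X_0,X_n)$. Both measures are invariant under exchanging the letters, so $c_n$ is the mean product of two spins $\pm1$. Put $G(z):=\sum_{n\ge1}c_nz^{n-1}$ and $f(z):=pz+qz^2$. We claim that
$$G(z)=b+\alpha(z)\,G(f(z)),\tag{5.1}$$
where

- $b=q$ and $\alpha(z)=(qz-p)(qz+1-2p)$ in the one-sided case;
- $b=q/m$ and $\alpha(z)=(qz+1-2p)^2/m$ in the stationary case.

The second case is (2.4). The first is the generating function form of the recursion in [23], and is obtained by applying the substitution once. If position $n$ lies in the image of the first letter, the contribution is $q$. Otherwise the first letter contributes the factor $-p+qz$, each intermediate letter contributes $f(z)$, and the letter whose image contains position $n$ contributes $-p+q(1+z)$.

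We have $|f(z)|<1$ for $|z|=1$, $z\neq1$. So Section 3 applies, with a one-letter alphabet, $F=f$ and $L=\alpha(1)$. Theorem 3.2 gives the expansion in (i) and the periodicity relations.

If $\alpha(1)=0$, let $\ell$ be the order of this zero. It is $1$ in (ii) and $2$ in (iii). It remains to prove that the leading term is nonzero when $\alpha(1)\ne0$, and that
$$\limsup_{n\to\infty}\frac{\log|c_n|}{(\log n)^2}=-\frac{\ell}{2\log m}\qquad\text{when }\alpha(1)=0.\tag{5.2}$$

*Step 1: $G$ does not extend holomorphically across $1$.* The quadratic polynomial $f$ has an attracting fixed point at $0$. We use the following standard facts about such polynomials ([4], Chapters VI and VIII). The basin $\Omega$ of $0$ is a completely invariant Jordan domain containing the critical point. There is a conformal map $h$ from $\{|\zeta|>1\}$ onto $\mathbb C\setminus\overline\Omega$, extending to a homeomorphism of the boundaries, such that $f(h(\zeta))=h(\zeta^2)$.

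Since $\mathbb D\subset\Omega$, equation (5.1) extends $G$ to $\Omega$. Suppose that $G$ extends holomorphically across $1$.

Call $z\in\partial\Omega$ *good* if, on some neighborhood $O$ of $z$, a meromorphic function agrees with $G$ on $O\cap\Omega$. The point $1$ is good, because it has arbitrarily small neighborhoods whose intersection with $\Omega$ is connected. The map $f$ is locally invertible at points of $\partial\Omega$, so (5.1) shows that the image of a good point is good. Good points form an open set, and every arc of $\partial\Omega$ is eventually mapped onto $\partial\Omega$. Hence all points are good.

Two local extensions agree on any disc centered on $\partial\Omega$ on which both are defined. After shrinking the discs, they define a meromorphic extension of $G$ to
$$\Omega_R:=\overline\Omega\cup h(\{1<|\zeta|<R\})$$
for some $R>1$.

The function $(G-b)/\alpha$ is invariant under the involution $z\mapsto-p/q-z$, which exchanges the two preimages of a point under $f$. This holds on $\Omega$, and hence on the connected set $\Omega_R=f^{-1}(\Omega_{R^2})$. So this function factors through $f$ and extends $G$ to $\Omega_{R^2}$. By induction, $G$ is meromorphic on $\mathbb C$.

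Let $w$ be a pole. Its two preimages are distinct and lie outside $\Omega$. By (5.1), each is a pole of $G$ or a zero of $\alpha$. They cannot both be zeros of $\alpha$. In the stationary case $\alpha$ has only one zero. In the one-sided case, comparing the sums of the two points would force $p=1/4$, and then the zeros $1/3$ and $-2/3$ lie in $\mathbb D$.

So every pole has a preimage that is a pole. Backward orbits are bounded and poles are isolated, so every pole is periodic under $f$. Only one of the two preimages of $w$ is periodic. The other is therefore a zero of $\alpha$, and so $w$ is real.

Now $(-1/q,1)\subset\Omega$, $f(-1/q)=1$, and real points outside $[-1/q,1]$ escape to infinity. The only real periodic point outside $\Omega$ is thus $1$, which is not a pole. Hence $G$ is entire.

For large $R$, every point of modulus $R$ is of the form $f(z)$ with $|z|\le R$ and $|\alpha(z)|\ge2$. By (5.1) and the maximum principle,
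$$\max_{|z|\le R}|G|\le\tfrac12\Big(b+\max_{|z|\le R}|G|\Big).$$
So $G$ is bounded, hence constant. This contradicts (5.1), since $b\ne0$ and $\alpha$ is not constant.

*Step 2: solving the equation towards $1$.* With $\gamma(t)=G(1-t)$ and $\varphi(t):=mt-qt^2$, equation (5.1) reads $\gamma(t)=b+\alpha(1-t)\gamma(\varphi(t))$. Let $\psi$ be the local inverse of $\varphi$ at $0$. On a small disc, its iterates satisfy $|\psi^j(t)|\asymp m^{-j}|t|$ uniformly in $j$.

For any polynomials $Q_0,Q_1,\dots$, put
$$\alpha_k(t):=\prod_{i=1}^k\alpha(1-\psi^i(t)),\qquad \chi_j(t):=Q_{j+1}(t)-b-\alpha(1-t)\,Q_j(\varphi(t)).$$
By induction on $k$, for small $t>0$,
$$\gamma(t)=Q_0(t)+\sum_{j<k}\frac{\chi_j(\psi^{j+1}(t))}{\alpha_{j+1}(t)}+\frac{(\gamma-Q_k)(\psi^k(t))}{\alpha_k(t)}.\tag{5.3}$$
By Step 1, it cannot happen that the last term tends to $0$ while the series converges uniformly on a complex disc around $0$.

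*Step 3: the case $\alpha(1)\ne0$.* Suppose that the leading term vanishes identically. Then (3.6) holds for some $\nu$ with $m^{-\nu}<|\alpha(1)|$. Take every $Q_j$ equal to the polynomial in (3.6).

The polynomial $\chi_j$ does not depend on $j$. It is $O(t^\nu)$ as $t\downarrow0$, and hence $O(|t|^\nu)$ near $0$. Also $|\alpha_k(t)|\asymp|\alpha(1)|^k$. So the series in (5.3) converges geometrically on a disc, and the last term tends to $0$. This is the contradiction described in Step 2.

*Step 4: the case $\alpha(1)=0$.* Now $|A_k(t)|\le C^km^{-\ell k^2/2}$ in (3.1). Cauchy's estimates give, for all $N\ge2$,
$$\sup_{\mathbb D}|G^{(N)}|\le N!\,C^N\sum_{j\ge0}C^jm^{Nj-\ell j^2/2}\le m^{N^2/(2\ell)+O(N\log N)}.$$
The left-hand side bounds $(n-1)\cdots(n-N)|c_n|$. Taking $N=\lfloor\ell\log_mn\rfloor$ proves the upper bound in (5.2).

If the lower bound failed, we would have $|c_n|\le Cm^{-\ell(\log_mn)^2/(2\theta)}$ for some $\theta<1$. Then
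$$\sum_nn^N|c_n|\le Cm^{\theta(N+2)^2/(2\ell)}.$$
So $\gamma$ is smooth on $[0,1]$. Let $Q_j$ be its Taylor polynomial at $0$ of degree less than $\ell j$, and write $e_j$ for a quantity of the form $m^{\theta\ell j^2/2+O(j+1)}$. The coefficients of $Q_j$ are bounded by $e_j$, and $|\gamma-Q_j|(t)\le e_jt^{\ell j}$ on $[0,1]$.

The polynomial $\chi_j$ vanishes to order at least $\ell(j+1)$ at $0$, and is bounded by $e_j$ on $\overline{\mathbb D}$. By the Schwarz lemma, $|\chi_j(t)|\le e_j|t|^{\ell(j+1)}$ there. On the other hand, on a small disc,
$$|\alpha_k(t)|\ge m^{-\ell k^2/2-O(k)}\,|t|^{\ell k}.$$
So the $j$th term of the series in (5.3) is holomorphic on that disc and bounded by $m^{-(1-\theta)\ell j^2/2+O(j+1)}$. The last term of (5.3) obeys the same bound with $j=k$. This again contradicts Step 2, and proves (5.2). ∎

### 5.2. The rate of mixing

We return to a general substitution satisfying (H1)–(H3).

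**Theorem 5.2.** *Assume that no $\mu_a$ charges the empty word. For every $\ell\ge1$ and all functions $g,h$ on $\mathcal A^\ell$,*
$$\big|\operatorname{Cov}\big(g(X_{1-\ell}\cdots X_0),\,h(X_n\cdots X_{n+\ell-1})\big)\big|\le n^{-\min(\beta,2)+o(1)}.$$
*In particular, the frequency measure is mixing. If $\rho\ge1$ and $\Psi\not\equiv0$, the exponent is optimal.*

*Proof.* Compare (2.1) at heights $k$ and $k+1$, and let $k\to\infty$. For every bounded measurable $H$, this gives
$$\mathbb E\,H(X)=m^{-1}\,\mathbb E\sum_{i=1}^{|\vartheta(X_0)|}H(X^{(i)}),\tag{5.4}$$
where $X^{(i)}$ is the word $\vartheta(X)$ with origin at the $i$th letter of $\vartheta(X_0)$.

Define $K(s)(g,h)$ as in Section 2.2, with the two blocks in place of $X_0$ and $X_n$. With $w=\vartheta(a_1\cdots a_\ell)$, let
$$(P(s)h)(a_1\cdots a_\ell):=\mathbb E\sum_{j\le|\vartheta(a_1)|}s^{w_1\cdots w_{j-1}}\,h(w_j\cdots w_{j+\ell-1}).$$
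This makes sense because no letter is deleted. Define $S(s)$ symmetrically, using the blocks that end in $\vartheta(a_\ell)$.

Apply (5.4) to the sum defining $K$. The terms in which position $n$ also lies in $\vartheta(X_0)$ add up to a form $B(s)$ that is holomorphic near the closed polydisc. In the other terms, the left block, the right block and the images of the intermediate letters are produced by disjoint sets of letters of $X$. So (2.4) holds again, and so does the continuation in Proposition 2.1.

Let $\pi_\ell$ be the law of $X_1\cdots X_\ell$. By (5.4), $\pi_\ell S(\mathbf 1)=\pi_\ell P(\mathbf 1)=m\pi_\ell$. View $\mathbf 1-s$ as a function of the last letter in the first argument of $K$, and of the first letter in the second argument. The proof of Proposition 2.2 then applies without change on $\ker\pi_\ell$, with
$$(L\Gamma)(g,h)=m^{-1}\,\Gamma(S(\mathbf 1)g,P(\mathbf 1)h).$$

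The functions of the first letter form an invariant subspace for $P(\mathbf 1)$, on which it acts as $M$. The value $(P(\mathbf 1)^kh)(a_1\cdots a_\ell)$ is the expected sum of $h$ over the blocks that start in $\vartheta^k(a_1)$. It is therefore within $\ell\|h\|_\infty$ of a function of $a_1$ alone. So the powers of $P(\mathbf 1)$ are bounded on the quotient by that subspace.

It follows that the spectral radius of $P(\mathbf 1)$ on $\ker\pi_\ell$ is at most $\max(\rho,1)$. The same holds for $S(\mathbf 1)$. Thus $r\le\max(\rho,1)^2/m$, and Theorem 3.2 gives the bound. Optimality follows from Theorem 4.1, which is the case $\ell=1$. ∎

## References

[1] Aldous, D. (1991). Asymptotic fringe distributions for general families of random trees. *Ann. Appl. Probab.* **1** 228–266.

[2] Bell, J. P., Coons, M. and Rowland, E. (2013). The rational-transcendental dichotomy of Mahler functions. *J. Integer Seq.* **16** Article 13.2.10.

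[3] Bufetov, A. I. and Solomyak, B. (2018). A spectral cocycle for substitution systems and translation flows. arXiv:1802.04783.

[4] Carleson, L. and Gamelin, T. W. (1993). *Complex Dynamics*. Springer, New York.

[5] Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** 216–240.

[6] Godrèche, C. and Luck, J. M. (1989). Quasiperiodicity and randomness in tilings of the plane. *J. Stat. Phys.* **55** 1–28.

[7] Gohlke, P. and Spindeler, T. (2020). Ergodic frequency measures for random substitutions. *Studia Math.* **255** 265–301.

[8] Grabner, P. J. and Woess, W. (1997). Functional iterations and periodic oscillations for simple random walk on the Sierpiński graph. *Stochastic Process. Appl.* **69** 127–138.

[9] Harris, T. E. (1963). *The Theory of Branching Processes*. Springer, Berlin.

[10] Kesten, H. and Stigum, B. P. (1966). Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* **37** 1463–1481.

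[12] Lambert, A. and Popovic, L. (2013). The coalescent point process of branching trees. *Ann. Appl. Probab.* **23** 99–144.

[13] Li, W. (1989). Spatial $1/f$ spectra in open dynamical systems. *Europhys. Lett.* **10** 395–400.

[14] Li, W. (1991). Expansion-modification systems: a model for spatial $1/f$ spectra. *Phys. Rev. A* **43** 5240–5260.

[15] Lin, H. W. and Tegmark, M. (2017). Criticality in formal languages and statistical physics. arXiv:1606.06737; *Entropy* **19** 299.

[16] Maldonado, C., Trejo-Valencia, L. and Ugalde, E. (2017). Constant-length random substitutions and Gibbs measures. arXiv:1712.00586.

[17] Messer, P. W., Lässig, M. and Arndt, P. F. (2005). Universality of long-range correlations in expansion-randomization systems. *J. Stat. Mech.* P10004.

[18] Odlyzko, A. M. (1982). Periodic oscillations of coefficients of power series that satisfy functional equations. *Adv. Math.* **44** 180–205.

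[19] Peyrière, J. (1981). Substitutions aléatoires itérées. *Séminaire de Théorie des Nombres de Bordeaux* 1980–1981.

[20] Popovic, L. and Rivas, M. (2014). The coalescent point process of multi-type branching trees. *Stochastic Process. Appl.* **124** 4120–4148.

[21] Rajabzadeh, H. and Safaee, P. (2025). Twisted cocycle for interval exchange transformations: invariant structures and Lyapunov spectrum. arXiv:2501.16824.

[22] Randé, B. (1992). Équations fonctionnelles de Mahler et applications aux suites $p$-régulières. Thèse, Université Bordeaux I.

[23] Salgado-García, R. and Ugalde, E. (2013). Exact scaling in the expansion-modification system. *J. Stat. Phys.* **153** 842–863. Statements are cited from arXiv:1202.2549.

[24] Teufl, E. (2007). On the asymptotic behaviour of analytic solutions of linear iterative functional equations. *Aequationes Math.* **73** 18–55.
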